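\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mse}{mse}

\title{A Marchenko--Pastur law for the precision of rerandomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morgan and Rubin showed that rerandomization with Mahalanobis threshold $a$ multiplies the variance of the estimated treatment effect by $1-(1-v_a)R^2$, assuming equal groups, normal means and an additive effect. We find the exact asymptotic accuracy of this formula without these assumptions, for all outcomes and all thresholds at once, down to the threshold that admits only the best-balanced assignment. Let $n$ units have a fixed number of covariates, sampled from a mildly regular density with finite variance, and let $L$ be the number of acceptable assignments, with mirror images counted once. As the outcomes vary, the ratio of the true mean squared error to the formula ranges asymptotically from $(1-\sqrt{n/L})_+^2$ to $(1+\sqrt{n/L})^2$. These are the edges of a Marchenko--Pastur law obeyed by the acceptable assignments. For equal groups and bounded thresholds, the same law holds with $o(n/\log^2 n)$ covariates.
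\end{abstract}

\section{A brief history of the variance formula}

Rerandomization discards treatment assignments until it finds one whose covariate imbalance is below a threshold. A lower threshold gives better balance but leaves fewer assignments to randomize over. What can the estimated treatment effect gain, and what can it lose, as the threshold is lowered all the way?

Morgan and Rubin (2012, Theorems 3.1 and 3.2) gave the basic answer. Suppose that an assignment is accepted when the Mahalanobis distance $M$ between the means of $k$ covariates is at most $a$. If the groups have equal sizes, the covariate and outcome means are normal, and the effect is additive, then the variance of the difference in means is multiplied by
\begin{equation}\label{MR}
1-(1-v_a)R^2,\qquad v_a=\frac{\Prob(\chi^2_{k+2}\le a)}{\Prob(\chi^2_k\le a)},
\end{equation}
where $R^2$ is the squared multiple correlation between the outcome and the covariates. This factor never increases as $a$ falls. It cannot be correct for every $a$, because the smallest thresholds leave an almost deterministic design.

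Li, Ding and Rubin (2018) justified \eqref{MR} asymptotically for fixed $k$ and $a$, allowing unequal groups and nonadditive effects. Wang and Li (2022) let $k$ and $a$ vary with the sample size $n$. They need the acceptance probability to dominate a Berry--Esseen error, for which their bounds are at best of order $n^{-1/2}$, and they reach the ideal factor $1-R^2$ with $k=o(\log n)$. The set of acceptable assignments is then still exponentially large.

Much has also been written about the danger of going further. The largest eigenvalue of the covariance matrix of the assignment governs the worst outcome [Efron (1971)], and Kapelner et al.\ (2021, 2022) use the spectrum of this matrix to compare designs and to choose a threshold numerically. Johansson, Rubin and Schultzberg (2021) and Kallus (2021) debate how many assignments a design should retain.

The very best-balanced assignments have been studied as solutions of the random number partitioning problem. A bounded number of them behave like independent draws [Bauke, Franz and Mertens (2004); Bovier and Kurkova (2007); Borgs et al.\ (2009)], and Turner, Meka and Rigollet (2020) found the least attainable imbalance for Gaussian vectors of growing dimension. These results do not describe the spectrum of $n$ or more acceptable assignments. Such assignments are far from independent, since they all lie extremely close to one proper subspace.

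Here we (a) find the limiting spectrum of the acceptable assignments, including its edges, (b) deduce the largest and smallest mean squared errors over all outcomes, at every threshold, and (c) express the answer through the acceptance probability.

\section{Rerandomization in a finite population}

\subsection{Procedure}

Let $X$ be the $n\times k$ covariate matrix, with rows $x_i$. Let $W\in\{0,1\}^n$ assign $n_1=pn$ units to treatment, and put
\[
q=1-p,\qquad w=(W-p\one)/\sqrt{pq}.
\]
Write $\Omega$ for the set of all such $w$. Each has $\one\cdot w=0$ and $|w|^2=n$. Define
\[
H=\Id-\one\one^\top/n,\qquad S=X^\top HX,\qquad P=HXS^{-1}X^\top H,\qquad Q=H-P.
\]
Thus $P$ projects onto the centered covariates and $Q$ onto the residual directions. The Mahalanobis distance is $M=(1-1/n)|Pw|^2$. Rerandomization draws $w$ uniformly from
\[
A=\{w\in\Omega:M\le a\},\qquad N=|A|.
\]
When $p=1/2$, the mirror image $-w$ is acceptable whenever $w$ is. We count such a pair once:
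\[
L=\begin{cases}N/2,&p=1/2,\\ N,&p\ne1/2.\end{cases}
\]

\subsection{The error of the estimate}

The potential outcomes $y(1),y(0)\in\mathbb R^n$ are arbitrary and may depend on $X$ in any way. The difference in means $\hat\tau$ and the average effect $\tau$ satisfy
\begin{equation}\label{err}
\hat\tau-\tau=\frac{w\cdot y}{n\sqrt{pq}},\qquad y=q\,y(1)+p\,y(0).
\end{equation}
Under complete randomization $\E ww^\top=nH/(n-1)$, so the variance of $\hat\tau$ is $\var_0=|Hy|^2/\{n(n-1)pq\}$. We put $R^2=|Py|^2/|Hy|^2$. This is the definition of Li, Ding and Rubin (2018), and it is the usual one under additivity.

With unequal groups, rerandomization can bias $\hat\tau$, so we study
\[
\mse_a=\E\{(\hat\tau-\tau)^2\mid X,\,M\le a\}.
\]
With equal groups this is the variance, by the symmetry $w\mapsto-w$.

\subsection{Conditions on the covariates}

The rows $x_i$ are independent with a common density $f$, which may depend on $n$, and finite variance. By affine invariance we take their mean to be $0$ and their covariance to be $\Id$. For constants $K\ge1$ and $0<\alpha\le1$ we assume:
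\begin{enumerate}
\item[(C1)] $|\E e^{it\cdot x_1}|\le1-1/K$ whenever $|t|\ge1$;
\item[(C2)] $n\sup_{|e|=1}\Prob(|e\cdot x_1|>c\sqrt{n/k})\to0$ for every $c>0$;
\item[(C3)] $\int|f(x+u)-f(x)|\,dx\le K(k|u|)^\alpha$ for all $u\in\mathbb R^k$.
\end{enumerate}
We work in either of two settings.
\begin{description}
\item[Setting I.] The number $k$ is fixed, $p$ is bounded away from $0$ and $1$, and every threshold $a>0$ is admissible.
\item[Setting II.] We have $p=1/2$ and $k=o(n/\log^2n)$, and the admissible thresholds are $0<a\le a_0$, for any fixed $a_0$.
\end{description}

For a fixed density with finite variance, (C1) and (C2) are automatic. Only the mild continuity (C3) remains, and it holds for the normal, uniform, gamma, lognormal and $t$ families, among others. In Setting II, all three conditions hold if the coordinates are independent, with uniformly subexponential tails and densities of uniformly bounded variation. This includes normal covariates with any nonsingular covariance matrix.

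Probability statements below refer to the draw of $X$. An error is $o_P(1)$ \emph{uniformly} if its supremum over all admissible $a$ with $N\ge1$ tends to zero in probability. The threshold may therefore be chosen after seeing the covariates.

\section{Rerandomization at an arbitrary threshold}

\subsection{The spectrum of the acceptable assignments}

Formula \eqref{MR} says that rerandomization shrinks the covariate directions by $\sqrt{v_a}$ and leaves the others alone. We undo this shrinkage and set
\[
\xi_a(w)=Qw+v_a^{-1/2}Pw,\qquad \Sigma_a=\frac1N\sum_{w\in A}\xi_a(w)\xi_a(w)^\top,
\]
regarding $\Sigma_a$ as an operator on $\one^\perp$. The normal theory predicts $\Sigma_a\approx\Id$.

Recall that the Marchenko--Pastur law with ratio $\rho$ has an atom of mass $(1-1/\rho)_+$ at zero and density $\{(\rho_+-x)(x-\rho_-)\}^{1/2}/(2\pi\rho x)$ between $\rho_\pm=(1\pm\sqrt\rho)^2$.

\begin{theorem}\label{spectrum}
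Assume \textup{(C1)--(C3)} and Setting \textup{I} or \textup{II}. Then, uniformly,
\[
\lambda_{\max}(\Sigma_a)=\{1+o_P(1)\}\bigl(1+\sqrt{n/L}\bigr)^2,\qquad
\lambda_{\min}(\Sigma_a)=\bigl(1-\sqrt{n/L}\bigr)_+^2+o_P(1).
\]
Moreover, for every $c>0$, the L\'evy distance between the empirical distribution of the eigenvalues of $\Sigma_a$ and the Marchenko--Pastur law with ratio $n/L$ is $o_P(1)$, uniformly over thresholds with $cn\le L\le n/c$.
\end{theorem}

The Appendix contains the proof. A local limit theorem handles thresholds that are not extremely small. Below that level, we show that any $O(\log n)$ acceptable assignments behave, on average, like independent draws from a softly balanced design, with error smaller than $n^{-C\log n}$ for every $C$. This precision is enough to transfer traces of logarithmic order, and with them the extreme eigenvalues.

The theorem covers covariate balance with \emph{relative} error. If $L/n\to\infty$, the second moment of every linear combination of the covariate mean differences is multiplied by $v_a\{1+o_P(1)\}$, even when $v_a$ is exponentially small.

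\subsection{The best and worst mean squared errors}

\begin{theorem}\label{precision}
Under the conditions of Theorem~\ref{spectrum}, uniformly,
\begin{align*}
\max\ \frac{\mse_a}{\{1-(1-v_a)R^2\}\var_0}&=\{1+o_P(1)\}\bigl(1+\sqrt{n/L}\bigr)^2,\\
\min\ \frac{\mse_a}{\{1-(1-v_a)R^2\}\var_0}&=\bigl(1-\sqrt{n/L}\bigr)_+^2+o_P(1).
\end{align*}
The extremes are taken over all potential outcomes with $\var_0>0$, and they are attained with additive effects.
\end{theorem}

\begin{proof}
Let $\tilde y=Qy+\sqrt{v_a}\,Py$. Then $w\cdot y=\xi_a(w)\cdot\tilde y$ and $|\tilde y|^2=\{1-(1-v_a)R^2\}|Hy|^2$. By \eqref{err}, the ratio equals
\[
\frac{n-1}{n}\,\frac{\tilde y^\top\Sigma_a\tilde y}{|\tilde y|^2}.
\]
Every nonzero $\tilde y\in\one^\perp$ arises from outcomes with $y(1)=y(0)$. Now apply Theorem~\ref{spectrum}.
\end{proof}

Thus the worst-case error of \eqref{MR} depends asymptotically on the covariate distribution, the dimension and the threshold only through $n/L$. It vanishes when $L/n\to\infty$. When $L=o(n)$, the worst outcome inflates the formula by about $n/L$, and Theorem~\ref{precision} gives the whole curve between these regimes.

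\section{The number of acceptable randomizations}

In Setting I, the count $N$ can be predicted from the $\chi^2$ distribution, however far into its tail the threshold lies.

\begin{theorem}\label{count}
Assume \textup{(C1)--(C3)} and Setting \textup{I}, and let $\bar N=\binom n{n_1}\Prob(\chi^2_k\le a)$. Then
\[
\sup_{a>0}\frac{|N-\bar N|}{\bar N+n}\to0\quad\text{in probability.}
\]
\end{theorem}

This is also proved in the Appendix. Whenever $\bar N$ is at least of order $n$, it can replace $N$ in Theorem~\ref{precision}. For equal groups, the departure from \eqref{MR} therefore begins at acceptance probabilities of order $n^{3/2}2^{-n}$.

To keep the worst inflation below $1+\gamma$ in the limit, one needs $L\ge n/(\sqrt{1+\gamma}-1)^2$. For $\gamma=0.1$ this is about $420n$ assignments with unequal groups, and twice as many with exactly equal groups. Morgan and Rubin (2012) mention $1000$ acceptable assignments as a floor for randomization tests. With $n=100$ and equal groups, our limiting formula gives a worst inflation of about $2.1$ at that floor.

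\section{Discussion}

\subsection{Related methods}

Other designs control the worst outcome by construction, such as the Gram--Schmidt walk [Harshaw et al.\ (2024)]; see also the Ising model for vector balancing of Guo, Spielman and Zhang (2026). Our results concern the unmodified Mahalanobis rule.

Several ideas in the proof are borrowed. Factorial moments are the standard tool in the work on number partitioning cited above, and our count of linearly dependent assignments follows Odlyzko (1988). Adding a negligible Gaussian component is familiar from random matrix theory [Erd\H os et al.\ (2010)]. Lemma~\ref{iid} is a high-probability form of the barrier method of Batson, Spielman and Srivastava (2012), Srivastava and Vershynin (2013) and Chafa\"\i\ and Tikhomirov (2018), whose regularity shifts we use.

\subsection{Limitations and extensions}

For fixed $k$ the range of thresholds is complete. For growing $k$ we have not treated unequal groups or thresholds $a\to\infty$, and we do not claim that $o(n/\log^2n)$ is the largest possible dimension. Setting II does contain the whole transition, which occurs at thresholds far below $1$.

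Unlike Li, Ding and Rubin (2018) and Wang and Li (2022), we require sampled continuous covariates, and we describe second moments rather than limiting distributions. Finally, the extreme outcomes depend on $X$. Theorem~\ref{precision} says what the design guarantees, not that a given outcome will suffer the worst loss.

\section{Conclusion}

With a fixed number of continuous covariates, the acceptable assignments have, after rescaling, the limiting spectrum of a sample of $L$ independent isotropic vectors. The classical variance formula gives the center of this spectrum at every threshold. The factors $(1-\sqrt{n/L})_+^2$ and $(1+\sqrt{n/L})^2$ say exactly how far an outcome can depart from it.

\appendix
\section{Appendix: proofs of Theorems \ref{spectrum} and \ref{count}}

Constants $c,C>0$ may change from line to line, and they do not depend on $n$ or $a$. Put $d=n-1$ and $r^2=an/d$, so that $w$ is acceptable when $|S^{-1/2}X^\top w|\le r$. In Setting I we also fix an arbitrary $a_0$; larger thresholds are treated at the end of Section~\ref{moderate}.

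\subsection{A local limit theorem}

Let $\delta=n^{-30-2/\alpha}$. Since $k\log^2n=o(n)$, we can choose $\eps=\eps_n$ with
\begin{equation}\label{eps}
\log^2n\ll\log(1/\eps)\le\log^3n,\qquad k\log(1/\eps)=o(n).
\end{equation}
Let $X'$ have independent rows with density $f$, and let $G$ be an independent matrix of standard normal variables. By (C3), the total variation distance between $X'$ and $X'+\delta G$ is at most $nK(k^{3/2}\delta)^\alpha\to0$. We may therefore assume that
\[
X=X'+\delta G.
\]
Primes on $S$, $Q$ and $s$ denote quantities computed from $X'$.

Let $\Prob_0$ make the $W_i$ independent Bernoulli$(p)$, let $\chi(x)=\E_0e^{xw_1}$, and let $\varphi_\eps$ be the $N(0,\eps^2\Id_k)$ density. Define
\[
J(\theta,z)=\E_0\bigl[1_\Omega(w)\,e^{\theta\cdot w}\varphi_\eps(X^\top w-z)\bigr],\qquad\theta\in\mathbb R^n,\ z\in\mathbb R^k.
\]

\begin{lemma}\label{local}
There are $\eta_n\to0$ and a set of matrices $X'$, of probability tending to one, with the following properties. For $X'$ in this set, $cn\Id\preceq S'\preceq n^2\Id$ and $\|X'\|\le n$. There are also a number $J_0=J_0(X')\ge n^{-4k}$ and an event $\cG$, with $\Prob(\cG^c\mid X')\le\eps^k$, on which:
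\begin{enumerate}
\item[(a)] $S-S'$, $Q-Q'$ and $HXS^{-1}-HX'S'^{-1}$ have norms at most $n^{-20}$;
\item[(b)] if $\theta=Q\theta$, $|\theta|\le1$ and $z^\top S^{-1}z\le2a_0$, then
\[
\Bigl|J(\theta,z)/J_0-e^{-z^\top S^{-1}z/2}\prod_i\chi(\theta_i)\Bigr|\le\eta_n;
\]
\item[(c)] in Setting \textup{I}, $J_0=\{1+o(1)\}\Prob_0(\Omega)(2\pi)^{-k/2}(\det S')^{-1/2}$; in Setting \textup{II}, $J(\theta,0)\le2J_0e^{(1+\eta_n)|\theta|^2/2}$ for all $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove this for each small fixed $\eta$, with errors $O(\eta)$ and probability $1-O(\eta)$ for large $n$, and then to let $\eta\to0$ slowly.

\emph{Common estimates.} Put $\sigma=2\sqrt{pq}$ and $s=t_0\one+Xt$. On $[-\pi\sigma/2,\pi\sigma/2]\times\mathbb R^k$ let
\[
d\omega=(\pi\sigma)^{-1}(2\pi)^{-k}e^{-\eps^2|t|^2/2}\,dt_0\,dt.
\]
Fourier inversion gives
\begin{equation}\label{fourier}
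J(\theta,z)=\int e^{-it\cdot z}\prod_j\chi(\theta_j+is_j)\,d\omega.
\end{equation}
For the rows of either $X$ or $X'$,
\begin{equation}\label{sin}
\E\sin^2(s_1/\sigma)\ge c\min(1,t_0^2+|t|^2).
\end{equation}
Indeed, if $\hat f$ is their characteristic function, the left side is at least $\{1-|\hat f(2t/\sigma)|\}/2$. This is at least $c\min(1,|t|^2)$, by (C1) and the inequality $1-|\hat f(2t)|^2\le4(1-|\hat f(t)|^2)$. The left side is also at least $\frac12\sin^2(t_0/\sigma)-2|t|^2/\sigma^2$, and the two bounds give \eqref{sin}.

Fix $c_1>0$, let $\Theta=\exp\{-c_1\sum_i\sin^2(s_i/\sigma)\}$, and let $D_\kappa=\{t_0^2+|t|^2\le\kappa(k+1)/n\}$. By independence, $\E\Theta\le\exp\{-cn\min(1,t_0^2+|t|^2)\}$. Hence, with constants depending on $c_1$,
\begin{equation}\label{tails}
\E\int_{|t|>1}\Theta\,d\omega\le e^{-cn}\eps^{-k},\qquad
\E\int_{\{|t|\le1\}\setminus D_\kappa}\Theta\,d\omega\le(Ce^{-c\kappa})^{k+1}n^{-(k+1)/2}.
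\end{equation}

Next we record three properties of $X'$, each with probability tending to one.
\begin{itemize}
\item $T=n^{-1}\sum_i(1+|x_i'|^2)$ has mean $k+1$, so $T\le(k+1)\log n$ and $\|X'\|\le n$.
\item By \eqref{sin}, $\Prob(|s_1'|>c)\ge c$ on the sphere $t_0^2+|t|^2=\sigma^2$. These events form a class of Vapnik--Chervonenkis dimension $O(k)=o(n)$. The uniform law of large numbers gives $|s'|^2\ge cn(t_0^2+|t|^2)$ for all $(t_0,t)$, and so $S'\succeq cn\Id$. This is the small-ball argument of Koltchinskii and Mendelson (2015).
\item A uniform unit vector $e$ has $|e\cdot x|\ge|x|/(2\sqrt k)$ with probability at least $c$. So (C2) gives $\max_i|x_i'|=o(\sqrt n)$.
\end{itemize}

Let $\cG$ be the event that $\|G\|\le n$ and $\int_{|t|>1}\Theta\,d\omega\le e^{-cn/4}$, with $\Theta$ computed from $X$ and $c$ as in \eqref{tails}. By \eqref{eps} and two uses of Markov's inequality, $\Prob(\cG^c\mid X')\le\eps^k$ with probability tending to one. On $\cG$ we have $\|X-X'\|\le n^{-29}$, which gives (a) and $\max_iP_{ii}\to0$. Also $|s_i-s_i'|\le n^{-29}$ when $|t|\le1$, so there $\Theta$ changes by a factor $1+o(1)$ when $X'$ is replaced by $X$. Note that $e^{-cn/4}=o(n^{-4k})$.

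\emph{Setting I.} Put
\[
J_0=(\pi\sigma)^{-1}(2\pi)^{-k}\int_{\mathbb R^{k+1}}e^{-|s'|^2/2}\,dt_0\,dt=\frac2\sigma(2\pi)^{-(k+1)/2}(n\det S')^{-1/2}.
\]
Stirling's formula gives (c), and $J_0\ge cT^{-k/2}n^{-(k+1)/2}$. For $|\theta_j|\le1$ we have $|\chi(\theta_j+is_j)|\le\chi(\theta_j)\exp\{-c_1\sin^2(s_j/\sigma)\}$ for a suitable $c_1$. By \eqref{tails}, if $\kappa$ is large, the complement of $D_\kappa$ contributes $O(\eta)J_0$ to \eqref{fourier}, with probability $1-O(\eta)$. The same is true of the Gaussian integral defining $J_0$.

On $D_\kappa$, $|s|$ is bounded and $\max_j|s_j|\to0$. Taylor's formula gives
\[
\log\frac{\chi(\theta_j+is_j)}{\chi(\theta_j)}=i\theta_js_j-\frac{s_j^2}2+O\bigl(\theta_j^2|s_j|+|\theta_j|s_j^2+|s_j|^3\bigr).
\]
The errors sum to $o(1)$, and $\theta\cdot s=0$ because $\theta=Q\theta$. Evaluating the Gaussian integral gives (b).

\emph{Setting II.} Now $\sigma=1$ and $\chi=\cosh$. Let $g(x)=\max(|\cos x|,\cos\eta)$. Then $e^{-x^2}\le g(x)\le\exp(-c_1\sin^2x)$, with $c_1=\frac12\sin^2\eta$. Bernoulli's inequality gives
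\begin{equation}\label{major}
|\cosh(\theta_j+is_j)|^2=\cos^2s_j+\sinh^2\theta_j\le g(s_j)^2\exp(\theta_j^2/\cos^2\eta).
\end{equation}
Put $J_0=\int_{|t|\le1}\prod_jg(s_j')\,d\omega$. The average of $|s'|^2$ over $D_1$ is at most $T$, so Jensen's inequality gives $J_0\ge c^{k+1}e^{-T}n^{-(k+1)/2}\ge n^{-4k}$. By \eqref{tails}, if $\kappa$ is large, the complement of $D_\kappa$ carries at most a fraction $\eta$ of $J_0$, with probability $1-O(\eta)$.

Let $\nu_*$ be the probability measure proportional to $1_{D_\kappa}\prod_jg(s_j')\,d\omega$, and let $\nu_i$ be the same with the $i$th factor omitted. Then $\nu_*\le\nu_i/\cos\eta$, and $\nu_i$ is independent of $x_i'$. So (C2) gives
\[
\E\,\nu_*\Bigl(\max_i|s_i'|>\eta/2\Bigr)\le2n\sup_{(t_0,t)\in D_\kappa}\Prob(|s_1'|>\eta/2)\to0.
\]
Since $\log g$ is Lipschitz, these estimates pass from $X'$ to $X$ on $\cG$. Thus $\int\prod_jg(s_j)\,d\omega=\{1+o(1)\}J_0$, and all but a fraction $O(\eta)$ of it comes from the convex symmetric set
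\[
D=\{|t_0|\le\pi/2,\ |t|\le1,\ \max_j|s_j|\le\eta\}.
\]
With \eqref{major}, this proves (c).

Let $\nu$ be the probability measure proportional to $1_D\prod_j\cos s_j\,d\omega$, regarded as a law of $s$ in the span of $\one$ and the columns of $X$. It is symmetric, and its potential minus $|s|^2/2$ is convex. The inequality of Brascamp and Lieb (1976) therefore gives $\E_\nu F^2\le\E_\nu|\nabla F|^2$ for smooth odd $F$. For bounded $|\theta|$, on $D$,
\[
\prod_j\frac{\cosh(\theta_j+is_j)}{\cosh\theta_j\cos s_j}=\prod_j(1+i\tanh\theta_j\tan s_j)=\exp\Bigl(i\sum_j\tanh\theta_j\tan s_j\Bigr)+O(\eta^2).
\]
The last sum equals
\[
\theta\cdot s+\sum_j(\tanh\theta_j-\theta_j)s_j+\sum_j\tanh\theta_j\,(\tan s_j-s_j).
\]
The second term is $O(\eta)$. The third is odd, with gradient of norm at most $|\theta|\tan^2\eta$, so it is $O(\eta^2)$ in $L^2(\nu)$. Since $t\cdot z=b\cdot s$ for $b=HXS^{-1}z$, we obtain
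\begin{equation}\label{key}
J(\theta,z)/J_0=\Bigl(\prod_j\cosh\theta_j\Bigr)\E_\nu e^{i(\theta-b)\cdot s}+O(\eta).
\end{equation}

It remains to evaluate $\E_\nu e^{ib\cdot s}$ when $|b|^2=z^\top S^{-1}z\le2a_0$. Put $\beta=S^{-1}z$. On $\Omega$ we have $b\cdot w=\beta\cdot X^\top w$, so completing the square gives
\[
J(b,0)=e^{\eps^2|\beta|^2/2}J(0,\eps^2\beta).
\]
By \eqref{key} and $|t|\le1$ on $D$, the right side is $\{1+O(\eta)\}J_0$. Apply \eqref{key} to the left side as well. Since $b_j^2\le P_{jj}|b|^2\to0$, we have $\prod_j\cosh b_j=e^{|b|^2/2}+o(1)$. Hence $\E_\nu e^{\pm ib\cdot s}=e^{-|b|^2/2}+O(\eta)$. Now \eqref{key} with $\theta=Q\theta$, for which $\theta\cdot s=0$, gives (b).
\end{proof}

From now on we condition on a matrix $X'$ in the set of Lemma~\ref{local}. All estimates are uniform over that set.

\subsection{Thresholds that are not extremely small}\label{moderate}

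Work on $\cG$, and let $\mu_z$ be the law on $\Omega$ proportional to $\varphi_\eps(X^\top w-z)$. Take a unit vector $\theta=Q\theta$ and $z^\top S^{-1}z\le2a_0$. By Lemma~\ref{local}(b), the moment generating functions of $\theta\cdot w$ under $\mu_z$ and under $\Prob_0$ differ by $O(\eta_n)$ on $[-1,1]$. Both are bounded there, so their derivatives of each fixed order are bounded on $[-1/2,1/2]$. Finite differences give, uniformly,
\begin{equation}\label{moments}
\E_{\mu_z}\theta\cdot w=o(1),\qquad\E_{\mu_z}(\theta\cdot w)^2=1+o(1).
\end{equation}

Suppose that $r^2\ge\eps$ and $a\le a_0$. Write a unit vector in $\one^\perp$ as $e=\theta+HXS^{-1/2}\zeta$, with $\theta=Q\theta$ and $|\theta|^2+|\zeta|^2=1$. Then $(e\cdot\xi_a(w))^2=F(w,X^\top w)$, where
\[
F(w,z)=\bigl(\theta\cdot w+v_a^{-1/2}\zeta\cdot S^{-1/2}z\bigr)^2.
\]
Draw $w$ from $\Prob_0$, and put $z=X^\top w+\eps Z$ with $Z$ standard normal. Let $r_\pm=r(1\pm n^{-2})$ and $E_\pm=\{w\in\Omega,\ |S^{-1/2}z|\le r_\pm\}$. On $E_+$, Lemma~\ref{local}(b) shows that $u=S^{-1/2}z$ has density
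\begin{equation}\label{density}
\{1+o(1)\}J_0(\det S)^{1/2}e^{-|u|^2/2}.
\end{equation}
As $(r_+/r_-)^k\to1$, the events $E_\pm$ have asymptotically equal probabilities. These are at least $e^{-o(n)}$, by \eqref{eps}. Now $v_a$ is the variance of one coordinate of a standard normal vector conditioned on $|u|^2\le a$. Hence \eqref{moments} and \eqref{density} give $\E\{F(w,z)\mid E_\pm\}=1+o(1)$.

Outside an event of probability $e^{-n^2}$ we have $\eps|Z|\le rn^{-3}$, and then $E_-\subset\{w\in A\}\subset E_+$. Since $r^2/v_a=O(k)$, on $E_+$ we then have $F=O(n)$ and $F(w,z)-F(w,X^\top w)=o(1)$. Because $F\ge0$, it follows that
\[
\|\Sigma_a-\Id\|=o(1),\qquad N\ge|\Omega|e^{-o(n)}\ge e^{cn}.
\]
This is Theorem~\ref{spectrum} for these thresholds.

In Setting I, consider also $a>a_0$. Under complete randomization $\Prob(M>a)\le k/a_0$. Moreover $\E(e\cdot w)^4\le C$ for unit $e\perp\one$, because convex moments of sampling without replacement are bounded by those of sampling with replacement [Hoeffding (1963), Theorem 4]. By the Cauchy--Schwarz inequality, $\|\Sigma_a-\Id\|=O(a_0^{-1/2})+o(1)$. Since $a_0$ is arbitrary, only the range $r^2<\eps$ remains.

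\subsection{Independent samples}

For $x\ge0$ let $\mathcal I(x)=[(\sqrt x-\sqrt d)_+^2,(\sqrt x+\sqrt d)^2]$.

\begin{lemma}\label{iid}
Let $\xi$ be a random vector in $\mathbb R^d$ with $|\xi|^2\le4d$ and $\|\E\xi\xi^\top-\Id\|\to0$. Suppose that for each $\gamma>0$, all large $d$ and all $B\succeq0$,
\begin{equation}\label{quad}
\Prob\bigl(\xi^\top B\xi>(1+\gamma)\tr B+d^{1/4}\|B\|\bigr)\le\exp(-d^{1/5}).
\end{equation}
Let $Y$ be the sum of $L$ independent copies of $\xi\xi^\top$. For each $\gamma>0$, all large $d$ and all $L$, the spectrum of $Y$ lies within $\gamma(L+d)$ of $\mathcal I(L)$ with probability at least $1-\exp(-d^{1/6})$. If $d/L\to\rho\in(0,\infty)$, the spectral distribution of $Y/L$ converges in probability to the Marchenko--Pastur law with ratio $\rho$.
\end{lemma}

\begin{proof}
For $0\preceq B\preceq\Id$, the variable $(\xi^\top B\xi-\tr B)/d$ is bounded and has mean $o(1)$. Its positive part tends to zero in probability by \eqref{quad}, so the variable itself does. By linearity the same holds for all complex $B$ of bounded norm. Yaskov (2016, Theorem 2.1) proves that this property implies the Marchenko--Pastur law.

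For the edges, first suppose that $cd\le L\le Cd$. Let $h=d^{1/3}$, and let $\gamma'$ be small.

\emph{Upper edge.} Put $\psi=\sqrt d/(\sqrt d+\sqrt L)$. Add the vectors one at a time, writing $Y$ for the current sum. We maintain $u>\lambda_{\max}(Y)$ with $\tr B\le\psi$, where $B=(u-Y)^{-1}$, starting from $u=d/\psi$.

Before each addition, increase $u$ by $h$ if $u-\lambda_{\max}(Y)<h$. Such a move lowers $\tr B$ by at least $1/(2h)$. Since $\tr B$ will never increase, these moves total at most $2\psi h^2=o(d)$. Now $\|B\|\le1/h$, and \eqref{quad} shows that the next vector satisfies
\begin{equation}\label{step}
\xi^\top B\xi\le\psi':=(1+\gamma')\psi+\gamma',\qquad\beta:=\frac{\xi^\top B^2\xi}{\tr B^2}\le2d^{1/4},
\end{equation}
except with probability $2\exp(-d^{1/5})$. Stop if this fails. Otherwise increase $u$ by $\Delta=(1+\gamma')\beta/(1-\psi')$, which is at most $\gamma'h$.

The matrix $B_1=(u+\Delta-Y)^{-1}$ lies between $B/(1+\gamma')$ and $B$. As $\xi^\top B_1\xi<1$, the barrier stays above the spectrum. The Sherman--Morrison formula gives
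\[
\tr(u+\Delta-Y-\xi\xi^\top)^{-1}=\tr B-\Delta\tr(BB_1)+\frac{\xi^\top B_1^2\xi}{1-\xi^\top B_1\xi}\le\tr B.
\]
Each $\beta$, truncated at $2d^{1/4}$, has conditional mean $1+o(1)$. By Azuma's inequality their sum is within $\gamma'd$ of $L$, except with probability $\exp(-c\sqrt d)$. The final barrier is therefore at most
\[
d/\psi+L/(1-\psi)+O(\gamma'd)=(\sqrt L+\sqrt d)^2+O(\gamma'd).
\]

\emph{Lower edge.} If $L\le(1+\gamma)d$, it suffices that $Y\succeq0$. Otherwise put $\psi=\sqrt d/(\sqrt L-\sqrt d)$, which is bounded. Maintain $u<\lambda_{\min}(Y)$ with $\tr B\le\psi$, where now $B=(Y-u)^{-1}$, starting from $u=-d/\psi$. Decrease $u$ by $h$ whenever the gap is less than $h$, at a total cost $o(d)$.

When \eqref{step} holds, increase $u$ by $\Delta=(1-\gamma')\beta/\{1+\psi'/(1-\gamma')\}$. Then $B_1=(Y-u-\Delta)^{-1}$ lies between $B$ and $B/(1-\gamma')$, and
\[
\tr(Y+\xi\xi^\top-u-\Delta)^{-1}=\tr B+\Delta\tr(BB_1)-\frac{\xi^\top B_1^2\xi}{1+\xi^\top B_1\xi}\le\tr B.
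\]
The final barrier is at least $-d/\psi+L/(1+\psi)-O(\gamma'd)=(\sqrt L-\sqrt d)^2-O(\gamma'd)$. The two arguments fail with total probability at most $\exp(-d^{1/5}/2)$.

\emph{Other sample sizes.} If $L<cd$, with $c$ small, add vectors and use monotonicity. If $L>Cd$, with $C$ large, split the sample into blocks of sizes between $Cd$ and $2Cd$. The average of $\xi\xi^\top$ over a block is within $\gamma/2$ of $\Id$ unless the block fails. By Markov's inequality, failed blocks contain more than a fraction $d^{-2}$ of the sample with probability at most $d^2\exp(-d^{1/5}/2)$. Otherwise they contribute $O(1/d)$ to $Y/L-\Id$.
\end{proof}

\subsection{Comparison with a Poisson sample}

Let $\Omega_*=\{w\in\Omega:w_1=1\}$ if $p=1/2$, and $\Omega_*=\Omega$ otherwise. No two elements of $\Omega_*$ are proportional, and $L=|A\cap\Omega_*|$. Each $w\in\Omega$ has $\Prob_0$-mass $\pi_0=p^{n_1}q^{n-n_1}\le e^{-cn}$.

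Fix $r\le2\sqrt\eps$, and let $V$ be the volume of $\{z:|S'^{-1/2}z|\le r\}$. We compare two point processes on the product of $\Omega_*$ and the unit ball of $\mathbb R^k$.
\begin{itemize}
\item $\cP=\cP(r)$ consists of the pairs $(w,u)$ with $u=S'^{-1/2}X^\top w/r$ and $|u|\le1$.
\item Given $X$, $\cP^*$ is a Poisson process that gives $w$ the intensity $V\varphi_\eps(X^\top w)$, with $u$ uniform on the ball.
\end{itemize}
On $\cG$, the total intensity $\Lambda$ of $\cP^*$ is $\{1+O(\eta_n)\}\ell$, where
\begin{equation}\label{ell}
\ell=\ell(r)=\frac{|\Omega_*|}{|\Omega|}\,\frac{VJ_0}{\pi_0}.
\end{equation}
Thus $\ell(r)$ is proportional to $r^k$, and $V/\pi_0\le\ell n^{5k}$. We write $\sum^{\ne}$ for a sum over ordered tuples of distinct points.

\begin{lemma}\label{poisson}
Let $m=O(\log n)$ and $0\le j\le m$. Uniformly over $r\le2\sqrt\eps$ and functions $\Psi$ of $j$ points with $|\Psi|\le1$,
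\[
\Bigl|\E\sum\nolimits^{\ne}_{\cP}\Psi-\E\Bigl[1_\cG\sum\nolimits^{\ne}_{\cP^*}\Psi\Bigr]\Bigr|\le\eps^{1/4}(1+\ell)^j.
\]
\end{lemma}

\begin{proof}
By \eqref{eps}, $n^{O(m)}=\eps^{-o(1)}$ and $n^{O(km)}=e^{o(n)}$. We sort tuples $(w^1,\dots,w^j)\in\Omega_*^j$ by their rank.

\emph{Independent tuples.} The vectors $n\sqrt{pq}\,w^i$ have integer entries. So the Gram matrix $\Gamma$ of a linearly independent tuple has $\det\Gamma\ge n^{-2j}$ and $\lambda_{\min}(\Gamma)\ge n^{-4j}$. The vector $(X^\top w^i)_{i\le j}$ is Gaussian, with covariance $\delta^2\Gamma\otimes\Id_k$ and mean of norm at most $n^2$. Its density $f_0$ is at most $n^{Ckj}$. Let $f_\eps$ be the density after adding independent $N(0,\eps^2\Id)$ noise, so that $\E\prod_i\varphi_\eps(X^\top w^i)=f_\eps(0)$.

The contributions of the tuple to $\E\sum^{\ne}_{\cP}\Psi$ and $\E\sum^{\ne}_{\cP^*}\Psi$ are
\[
V^j\,\E_u\bigl[\Psi\,f_0(rS'^{1/2}u^1,\dots,rS'^{1/2}u^j)\bigr]\quad\text{and}\quad V^jf_\eps(0)\,\E_u\Psi,
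\]
where the $u^i$ are independent and uniform on the ball. The inverse covariance has norm $n^{O(m)}$, and the argument of $f_0$ has norm at most $n^2\sqrt\eps$. By the formula for a Gaussian density, both $\log f_0(\cdot)$ and $\log f_\eps(0)$ are within $n^{O(m)}\sqrt\eps\le\eps^{1/3}$ of $\log f_0(0)$. Summing, the independent tuples contribute at most $C\eps^{1/3}\E\Lambda^j$ to the difference of these two expectations.

\emph{Dependent tuples in $\cP^*$.} A subspace of dimension $b$ contains at most $2^b$ elements of $\Omega$, since its vectors are determined by $b$ coordinates. So there are at most $2^j\pi_0^{-b}2^{b(j-b)}$ tuples of rank $b$. Each has $\E\prod_i\varphi_\eps(X^\top w^i)\le n^{Ckb}\eps^{-k(j-b)}$. Their contribution to $\E\Lambda^j$ is thus at most
\[
\ell^jn^{Ckj}\bigl(2^b\pi_0\eps^{-k}\bigr)^{j-b}.
\]
The ranks $b<j$ contribute at most $e^{-cn}\ell^j$ in total. The same bound shows that $\E\Lambda^{2j}\le\ell^{2j}n^{Ckj}$. By the Cauchy--Schwarz inequality,
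\[
\E[\Lambda^j1_{\cG^c}]\le\ell^jn^{Ckj}\eps^{k/2}\le\ell^j\eps^{1/3}.
\]
So inserting $1_\cG$ is harmless, and $\E\Lambda^j\le(2^j+1)\ell^j$.

\emph{Dependent tuples in $\cP$.} Here the $w^i$ are distinct. If the rank is $b<j$, some $b$ independent members span a further element of $\Omega_*$, with a coefficient vector $\beta$ having at least two nonzero entries. This vector solves a nonsingular $b\times b$ system whose entries take two fixed values, so there are at most $2^{b^2+b}$ possible $\beta$.

Fix $\beta$, and draw the $b$ vectors independently from $\Prob_0$. In each of the $n$ coordinates, varying two entries with nonzero coefficients produces at least three values of the linear combination, of which only two are allowed. All $n$ coordinates are therefore allowed with probability at most $\{1-\min(p,q)^2\}^n\le e^{-cn}$.

Hence there are at most $2^{O(m^2)}e^{-cn}\pi_0^{-b}$ such $j$-tuples of rank $b$. Each lies in $\cP$ with probability at most $(Vn^{Ck})^b$. Their total contribution is at most $e^{-cn/2}(1+\ell)^j$. Adding the errors proves the lemma.
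\end{proof}

\subsection{Completion of the proofs}

To a point $(w,u)$ attach the vector
\[
\xi'=Q'w+\sqrt{k+2}\,HX'S'^{-1/2}u\in\one^\perp,\qquad|\xi'|^2\le2n.
\]
Let $L'$ and $L^*$ be the numbers of points of $\cP$ and $\cP^*$, and let $Y'$ and $Y^*$ be the corresponding sums of $\xi'\xi'^\top$.

\emph{Step 1: the Poisson sample satisfies Lemma~\ref{iid}.} Given $X\in\cG$ and $L^*$, the vectors of $\cP^*$ are independent. Up to an irrelevant sign, each is distributed as $\xi'$ with $w\sim\mu_0$ and an independent uniform $u$. The vector $\sqrt{k+2}\,u$ is centered and isotropic, so \eqref{moments} and Lemma~\ref{local}(a) give $\|\E\xi'\xi'^\top-\Id\|\to0$. To check \eqref{quad}, assume $\|B\|=1$.

In Setting II, the even moments of each marginal of $\sqrt{k+2}\,u$ are at most those of a standard normal variable. With Lemma~\ref{local}(c), this gives $\E e^{\theta\cdot\xi'}\le3e^{(1+\eta_n)|\theta|^2/2}$. As in Hsu, Kakade and Zhang (2012), average over $\theta\sim N(0,tB)$. For a small fixed $t=t(\gamma)>0$,
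\[
\E e^{t\xi'^\top B\xi'/2}\le3\det\{\Id-t(1+\eta_n)B\}^{-1/2}\le3e^{t(1+\gamma)\tr B/2},
\]
and Markov's inequality gives \eqref{quad}.

In Setting I, the $u$-part of $\xi'$ is bounded. Also $\mu_0$ has density at most $\eps^{-k}/J(0,0)\le\exp(C\log^3n)$ with respect to $\Prob_0$. Under $\Prob_0$ the $w_i$ are independent, bounded and standardized. The Hanson--Wright inequality [Rudelson and Vershynin (2013)] then gives
\[
\Prob_0\bigl(w^\top Q'BQ'w>\tr B+x\bigr)\le2\exp\{-c\min(x^2/\tr B,\,x)\}.
\]
Taking $x$ to be a small multiple of $\gamma\tr B+d^{1/4}$ yields \eqref{quad}.

\emph{Step 2: one radius.} Fix a small $\gamma>0$. We claim that, for each $r\le2\sqrt\eps$, with probability at least $1-n^{-2}$,
\begin{equation}\label{one}
|L'-\ell|\le\gamma(\ell+n),\quad\text{and the spectrum of $Y'$ is within $\gamma(\ell+n)$ of $\mathcal I(\ell)$.}
\end{equation}
On $\cG$, Poisson concentration and Lemma~\ref{iid} show that $L^*$ and $Y^*$ satisfy this with $\gamma/2$ in place of $\gamma$, except with probability $2\exp(-d^{1/6})$. Let $b_0$ be the midpoint and $b_1$ the half-length of $\mathcal I(\ell)$. For an even integer $m$ define
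\[
Z'=\tr\Bigl(\frac{Y'-b_0\Id}{b_1+\gamma(\ell+n)}\Bigr)^m+\Bigl(\frac{L'-\ell}{\gamma(\ell+n)}\Bigr)^m,
\]
and define $Z^*$ in the same way. Off the exceptional event, $Z^*\le n(1-c\gamma)^m$, which is at most $n^{-3}$ for a suitable $m=O(\log n)$. On $\cG$ we always have $\|Y^*\|\le2nL^*$ and $\E[(L^*)^{2m}\mid X]\le(2\ell+2m)^{2m}$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $n^{O(m)}\exp(-d^{1/6}/2)$. Thus $\E[1_\cG Z^*]\le2n^{-3}$.

Expand $Z'$ and group the terms according to which points coincide. It becomes a linear combination of sums $(\ell+n)^{-j}\sum^{\ne}_{\cP}\Psi$ over $j$-tuples, with $j\le m$ and $|\Psi|\le1$. The coefficients have total size $n^{O(m)}$, and $Z^*$ has the same expansion. Lemma~\ref{poisson} gives
\[
\E Z'\le2n^{-3}+n^{O(m)}\eps^{1/4}\le n^{-2}.
\]
Since $Z'\ge1$ whenever \eqref{one} fails, the claim follows.

Suppose also that $d/\ell\to\rho\in(0,\infty)$, and let $m_j(\rho)$ be the $j$th Marchenko--Pastur moment. Lemma~\ref{iid} and the same treatment of the exceptional event give
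\[
\E\bigl[1_\cG\{d^{-1}\tr(Y^*/\ell)^j-m_j(\rho)\}^2\bigr]\to0
\]
for each fixed $j$. Lemma~\ref{poisson} transfers this to $Y'$. So the spectral distribution of $Y'/\ell$ converges in probability to the Marchenko--Pastur law.

\emph{Step 3: all radii.} Define $r_j$ by $\ell(r_j)=n^{-1}(1+\gamma)^j$. By \eqref{ell}, $\ell(2\sqrt\eps)$ lies between $e^{cn}$ and $e^{Cn}$, so $O(n)$ of the $r_j$ are at most $2\sqrt\eps$. With probability tending to one, $\cG$ occurs, \eqref{one} holds at all these radii, and $\cP(r_2)$ is empty. The last fact follows from Lemma~\ref{poisson} with $j=1$.

Take any threshold with $r^2<\eps$. The ratio $r_{j+1}/r_j=(1+\gamma)^{1/k}$ exceeds $1+n^{-2}$. By Lemma~\ref{local}(a), $A$ is empty if $r<r_1$. If $r_j\le r<r_{j+1}$ with $j\ge1$, then, as sets of assignments,
\[
\cP(r_{j-1})\subset A\cap\Omega_*\subset\cP(r_{j+2}).
\]
At either of these two radii $\bar r$, Lemma~\ref{local}(a) shows that $\xi'$ is within $n^{-10}$ of $Qw+\sqrt{k+2}\,Pw/\bar r$. Since $(k+2)v_a=\{1+o(1)\}r^2$, the latter vector is the image of $\xi_a(w)$ under a linear map that does not depend on $w$ and is within $O(\gamma)$ of the identity.

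By the min--max principle, each ordered eigenvalue of $L\Sigma_a$ therefore lies between the corresponding eigenvalues of $Y'(r_{j-1})$ and $Y'(r_{j+2})$, up to factors $1+O(\gamma)$ and additive errors $o(\ell+n)$. As $\gamma$ is arbitrary, uniformly over $r^2<\eps$,
\begin{equation}\label{all}
L=\ell(r)+o_P(\ell(r)+n),\quad\text{and the spectrum of $L\Sigma_a$ is within $o_P(L+n)$ of $\mathcal I(L)$.}
\end{equation}

It remains to see that the ends of $\mathcal I(L)$ are reached. Fix a small $c_0>0$.
\begin{itemize}
\item If $c_0n\le L\le n/c_0$, only a bounded number of the $r_j$ are involved. Step 2, applied along subsequences, and the eigenvalue comparison above give the Marchenko--Pastur law uniformly. The extreme points of its support are the ends of $\mathcal I(L)/L$, up to $o(1)$.
\item If $1\le L<c_0n$, then $\lambda_{\min}(\Sigma_a)=0$, because the rank is at most $L$. Also $\lambda_{\max}(L\Sigma_a)\ge|Qw|^2\ge n-\eps$ for any $w\in A$, which is within $O(\sqrt{c_0})n$ of the upper end.
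\item If $L>n/c_0$, the whole interval has length $O(\sqrt{c_0})L$.
\end{itemize}
Letting $c_0\to0$ proves Theorem~\ref{spectrum}.

Finally, assume Setting I. For $r^2<\eps$, Lemma~\ref{local}(c) and $\Prob_0(\Omega)=\pi_0|\Omega|$ turn \eqref{ell} into
\[
\ell(r)=\{1+o(1)\}|\Omega_*|\Prob(\chi^2_k\le a),
\]
and \eqref{all} applies. For $r^2\ge\eps$ and $a\le a_0$, integrating \eqref{density} gives $N/|\Omega|=\{1+o(1)\}\Prob(\chi_k^2\le a)$. For $a>a_0$, both $N/|\Omega|$ and $\Prob(\chi_k^2\le a)$ are at least $1-k/a_0$. Since $a_0$ is arbitrary, this proves Theorem~\ref{count}. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} \textbf{41} 1704--1721.

Bauke, H., Franz, S. and Mertens, S. (2004). Number partitioning as a random energy model. \emph{J. Stat. Mech.} P04003.

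Borgs, C., Chayes, J., Mertens, S. and Nair, C. (2009). Proof of the local REM conjecture for number partitioning. I: Constant energy scales. \emph{Random Structures Algorithms} \textbf{34} 217--240.

Bovier, A. and Kurkova, I. (2007). Poisson convergence in the restricted $k$-partitioning problem. \emph{Random Structures Algorithms} \textbf{30} 505--531.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} \textbf{22} 366--389.

Chafa\"\i, D. and Tikhomirov, K. (2018). On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} \textbf{170} 847--889.

Efron, B. (1971). Forcing a sequential experiment to be balanced. \emph{Biometrika} \textbf{58} 403--417.

Erd\H os, L., P\'ech\'e, S., Ram\'\i rez, J. A., Schlein, B. and Yau, H.-T. (2010). Bulk universality for Wigner matrices. \emph{Comm. Pure Appl. Math.} \textbf{63} 895--925.

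Guo, H., Spielman, D. A. and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.

Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} \textbf{119} 2934--2946.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} \textbf{17}, no.\ 52.

Johansson, P., Rubin, D. B. and Schultzberg, M. (2021). On optimal rerandomization designs. \emph{J. R. Stat. Soc. Ser. B} \textbf{83} 395--403.

Kallus, N. (2021). On the optimality of randomization in experimental design: How to randomize for minimax variance and design-based inference. \emph{J. R. Stat. Soc. Ser. B} \textbf{83} 404--409.

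Kapelner, A., Krieger, A. M., Sklar, M., Shalit, U. and Azriel, D. (2021). Harmonizing optimized designs with classic randomization in experiments. \emph{Amer. Statist.} \textbf{75} 195--206.

Kapelner, A., Krieger, A. M., Sklar, M. and Azriel, D. (2022). Optimal rerandomization designs via a criterion that provides insurance against failed experiments. \emph{J. Statist. Plann. Inference} \textbf{219} 63--84.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.} \textbf{2015} 12991--13008.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment--control experiments. \emph{Proc. Natl. Acad. Sci. USA} \textbf{115} 9157--9162.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} \textbf{40} 1263--1282.

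Odlyzko, A. M. (1988). On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} \textbf{47} 124--133.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} \textbf{18}, no.\ 82.

Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\eps$ moments. \emph{Ann. Probab.} \textbf{41} 3081--3111.

Turner, P., Meka, R. and Rigollet, P. (2020). Balancing Gaussian vectors in high dimension. \emph{Conference on Learning Theory}. arXiv:1910.13972.

Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} \textbf{50} 3439--3465.

Yaskov, P. (2016). A short proof of the Marchenko--Pastur theorem. \emph{C. R. Math. Acad. Sci. Paris} \textbf{354} 319--322. arXiv:1506.04922.

\endgroup
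\end{document}
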